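\documentclass{article}

\usepackage{fullpage, amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Fast Johnson-Lindenstrauss Transforms for Sparse Vectors:\\ Breaking the $1/\eps$ Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Johnson-Lindenstrauss (JL) transform maps $n$ points of $\R^d$ to $k=O(\eps^{-2}\ln n)$ dimensions and changes their distances by a factor of at most $1\pm\eps$. The Fast JL transform of Ailon and Chazelle and its successors spend $\Omega(d)$ time on a vector $x$, however sparse it is. The Sparse JL transform of Kane and Nelson spends $O(\eps^{-1}\ln n)$ time on each of the $\|x\|_0$ non-zero coordinates, and Nelson and Nguyen proved that no sparse matrix avoids the factor $\eps^{-1}$.

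We show that this factor is not a barrier for the embedding time. For $n=d^{O(1)}$ and any $0<\eta\le1$, we give an oblivious linear JL transform of optimal dimension with embedding time $O(\|x\|_0\,\eps^{-\eta}\ln(1/\eps))+d^{1-\eta/100}k^{O(1)}$. At one end of this tradeoff, a non-zero costs $O(\ln(1/\eps))$ operations, an exponential improvement. For sparser inputs and every fixed $\gamma>0$, we obtain time $O(\|x\|_0(\eps^{-1}\ln n)^{1-c})+d^{\gamma}k^{O(1)}$ with $c=c(\gamma)>0$. When $k=d^{o(1)}$, this is polynomially faster per non-zero than Sparse JL for all vectors with $d^{\Omega(1)}$ non-zeroes. Both results come from new algorithms for multiplying a sparse vector by rows of the Hadamard matrix. A lower bound shows that the first tradeoff is optimal, up to the constant in the exponent, for the kind of decomposition that we use.
\end{abstract}
\thispagestyle{empty}
\newpage
\setcounter{page}{1}

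\section{Introduction}
Many algorithms for high-dimensional data begin by reducing the dimension. For Euclidean distances, the basic tool is the lemma of Johnson and Lindenstrauss~\cite{JL84}. For every set $X\subset\R^d$ of $n$ points and every $0<\eps\le 1/2$, it provides a matrix $\Phi\in\R^{k\times d}$ with $k=O(\eps^{-2}\ln n)$ and
\begin{gather}\label{eq:jl}
\forall x,y\in X:\quad \|\Phi x-\Phi y\|_2\in(1\pm\eps)\|x-y\|_2 .
\end{gather}
This value of $k$ is optimal unless $\eps$ is very small~\cite{LN17,AK17}; Jain~\cite{Jain26} recently settled the remaining range. A Gaussian matrix works with high probability~\cite{IM98}, so $\Phi$ can be drawn without looking at $X$.

We study the time needed to compute $\Phi x$. Data such as text is often given as a list of its $\|x\|_0$ non-zero coordinates, with $\|x\|_0$ far smaller than $d$. A Gaussian matrix then costs $k$ operations per non-zero, while reading the input costs only one. Two families of constructions reduce this gap.

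\paragraph{Sparse JL.}
A matrix with $t$ non-zeroes in each column can be applied in time $O(t\|x\|_0)$. Following Weinberger et al.~\cite{WDLSA09} and Dasgupta, Kumar and Sarl\'os~\cite{DKS10}, Kane and Nelson~\cite{KN14} achieved $t=O(\eps^{-1}\ln n)$. H\o gsgaard et al.~\cite{HKLNS23} saved up to a further factor $\ln(1/\eps)$ when $d$ is much smaller than $n$.

All of these bounds are essentially linear in $\eps^{-1}$, and for sparse matrices this is unavoidable. Nelson and Nguyen~\cite{NN13} proved $t=\Omega(\eps^{-1}\ln n/\ln(1/\eps))$ at the optimal dimension when $d=n$. Nor does it help to apply a sparse matrix with many rows and then reduce the dimension by other means. A bound of $\Omega(\eps^{-1})$ persists for up to $\eps d$ rows (see Theorem~\ref{thm:lower}).

\paragraph{Fast JL.}
Ailon and Chazelle~\cite{AC09} embed $x$ as $PHDx$, where $D$ holds random signs on its diagonal, $H$ is the Hadamard matrix and $P$ is sparse. Their embedding time is $O(d\ln d+k\ln^2n)$. Fandina, H\o gsgaard and Larsen~\cite{FHL22} determined exactly how sparse $P$ can be, which lowers the second term. Other constructions trade the second term against a larger target dimension or a restriction on $k$~\cite{AL09,KW11,BK17,JPSSS20,SX26}.

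These algorithms start by spreading $x$ over many coordinates, and they take $\Omega(d)$ time even when $x$ is very sparse. One has thus had to choose between paying for all $d$ coordinates and paying about $\eps^{-1}$ for each non-zero.

\paragraph{Our Contributions.}
We show that one need not choose. As in~\cite{AC09,FHL22}, assume $d\le n$, and put
\[
s=\eps^{-1}\ln n/\ln d .
\]
Note that $s=O(\eps^{-1})$ when $n$ is polynomial in $d$. For any $0<\eta\le1$, our first result is an oblivious linear JL transform of optimal dimension with embedding time
\begin{gather}\label{eq:first}
O\left(\|x\|_0\cdot s^{\eta}\ln s\right)+d^{1-\eta/100}\,k^{O(1)} .
\end{gather}
The choice $\eta=1/\lg s$ gives $O(\ln s)$ operations per non-zero. As an example, take $n=d^{O(1)}$ and $\eps=1/\ln^{10}n$. Sparse JL spends about $\ln^{11}n$ operations per non-zero. Our time is $O(\|x\|_0\ln\ln n)+d^{1-\Omega(1/\ln\ln n)}$.

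The same algorithm evaluates the original transform $PHD$, with no change to the matrix, in time $O(\|x\|_0k^\eta\ln k)+d^{1-\eta/100}k^{O(1)}$. So for $k=d^{o(1)}$, Fast JL runs in sublinear time on sparse vectors, and it overtakes Sparse JL on vectors with $d^{0.999}$ non-zeroes.

The additive term in~\eqref{eq:first} dominates when $x$ is much sparser than this. Our second result reduces it to an arbitrarily small power of $d$. For every fixed $\gamma>0$ we obtain embedding time
\begin{gather}\label{eq:second}
O\left(\|x\|_0\cdot(\eps^{-1}\ln n)^{1-c}\right)+d^{\gamma}\,k^{O(1)},\qquad c=c(\gamma)>0 .
\end{gather}
For $k=d^{o(1)}$, this improves the exponent in the Kane-Nelson bound at every polynomial sparsity $\|x\|_0=d^{\Omega(1)}$. To our knowledge, no linear JL transform was previously known to spend $\eps^{-1+\Omega(1)}\operatorname{polylog} n$ time per non-zero with an additive term polynomially smaller than $d$.

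We do not reach the ideal time $\tilde O(\|x\|_0+k)$, and we give no improvement when $\|x\|_0$ is below the additive terms above. The bound~\eqref{eq:second} uses fast rectangular matrix multiplication and is not meant to be practical. The bound~\eqref{eq:first} uses only additions into an array, followed by one matrix-vector product.

Section~\ref{sec:transform} defines the transform and states the theorems.

\section{The Transform}\label{sec:transform}
We write $\|\cdot\|$ for the Euclidean norm and $\lg$ for the base two logarithm. We assume that $d=2^\ell$ and $2\le d\le n$. (If $d>n$, use $d$ in place of $n$ throughout, except in the number of rows of the matrix $G$ below. The target dimension is then still optimal, and the time bounds are those for $n=d$.) Coordinates are indexed by bit strings $j\in\F_2^\ell$. The rows of the unnormalized Hadamard matrix are the characters
\[
\chi_\omega(j)=(-1)^{\ip{\omega}{j}},\qquad\omega\in\F_2^\ell .
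\]
For a list $\Omega$ of $m$ elements of $\F_2^\ell$, possibly with repetitions, let $H_\Omega$ be the $m\times d$ matrix with rows $\chi_\omega$, $\omega\in\Omega$.

A matrix $A$ is \emph{$\mu$-incoherent} if all entries of $A^TA-I$ are at most $\mu$ in absolute value. We use the same word for its list of columns. The list $\Omega$ is \emph{$\mu$-biased}~\cite{NN93} if $|\frac1m\sum_{\omega\in\Omega}\chi_\omega(j)|\le\mu$ for all $j\ne0$. In that case $m^{-1/2}H_\Omega$ is $\mu$-incoherent and has unit columns. By Hoeffding's inequality, a uniformly random list of length
\begin{gather}\label{eq:bias}
m=\lceil4\ell/\mu^2\rceil
\end{gather}
fails to be $\mu$-biased with probability at most $2de^{-2\ell}<3/5$. The property is easy to check, so we resample until it holds.

Given $\mu$-incoherent unit vectors $a_j\in\R^m$, one for each coordinate $j$, and a number $K$ of buckets, our transform is
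\begin{gather}\label{eq:phi}
\Phi x=G\Psi x,\qquad\text{where}\qquad \Psi x=\sum_j\sigma_jx_j\,e_{h(j)}\otimes a_j .
\end{gather}
Here the $\sigma_j$ are uniform signs, the $h(j)$ are uniform in $\{1,\dots,K\}$, and $G$ is a $k\times Km$ matrix of $\mathcal N(0,1/k)$ entries, all independent. When $K=1$ and the $a_j$ are the columns of $m^{-1/2}H_\Omega$, the matrix $\Phi$ has the form $PHD$, where $P$ has at most $m$ non-zero columns.

Time means arithmetic operations and memory accesses on a real RAM, with $x$ given as a list of its non-zeroes. The transform is drawn once and stored together with some look-up tables. This takes expected time and space polynomial in $d$ and $k$, and does not depend on the data. All embedding times are worst case, and $\Phi x$ is computed exactly.

\paragraph{Analysis Sketch.}
Incoherence with $\mu$ of order $1/s$ is enough for~\eqref{eq:phi} to preserve distances. The real task is to multiply by an incoherent matrix with far fewer than $1/\mu$ operations per non-zero.

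Call a function $f:\F_2^\ell\to\R^m$ a \emph{table} if it ignores some of the bits of $j$, and call the remaining bits its \emph{key}. To compute $\sum_jx_jf(j)$, we add each $x_j$ to a counter for its key, and then multiply each counter by the corresponding value of $f$. If $f$ ignores $\beta\ell$ bits, this costs one addition per non-zero and $O(md^{1-\beta})$ further operations.

The columns of an incoherent matrix are not given by a short sum of tables, but for the Hadamard matrix this fails in very few entries. Cut $j$ into $b$ blocks, so that $\chi_\omega(j)=y_1\cdots y_b$ with each sign $y_i$ depending on one block. Then
\[
y_1\cdots y_b=\prod_{i=1}^b(y_i-1)+\left(\text{terms that omit at least one }y_i\right).
\]
The terms that omit a block form $b$ tables, and all rows share the same keys. The product on the right vanishes unless every $y_i$ is $-1$. For $b=\lg m$, it is thus non-zero in about one of the $m$ rows, and we can add that entry to the output directly. This suggests $O(\lg m)$ operations per non-zero, with tables of size $d^{1-1/\lg m}$.

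To get the full tradeoff, we replace this identity by the polynomial that Alman and Williams~\cite{AW17} used to show that the Hadamard matrix is not rigid. Their theorem says that $H$ is a low-rank matrix plus a sparse one. Low rank alone does not make a column cheap to apply, so we group the monomials into a few tables. Similar groupings of monomials appear in private information retrieval~\cite{BIM04}. We apply the sparse part in the manner of the Four Russians and Mailman algorithms~\cite{ADKF70,LZ09}.

\paragraph{Upper Bounds.}
Call a random matrix $\Phi\in\R^{k\times d}$ a \emph{JL transform} if $k=\Theta(\eps^{-2}\ln n)$ and, for every fixed set $X$ of $n$ points, \eqref{eq:jl} holds with probability at least $1-1/n$. Our first theorem says that a JL transform can factor through a matrix that is much too sparse to preserve distances itself.

\begin{theorem}\label{thm:factor}
Let $0<\eps\le1/2$, $0<\eta\le1$ and $s=\eps^{-1}\ln n/\ln d$. There is a JL transform of the form $\Phi=BS$, where $B\in\R^{k\times M}$, $S\in\{-1,0,1\}^{M\times d}$,
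\[
M\le d^{1-\eta/100}k^{O(1)},
\]
and every column of $S$ has $O(s^\eta\ln s)$ non-zeroes. In particular, $\Phi x$ can be computed in time~\eqref{eq:first}. All hidden constants are universal.
\end{theorem}

A stream of coordinate updates can therefore be processed in $O(s^\eta\ln s)$ time per update, by maintaining $Sx$. One may also take $X$ to be a net of the $r$-sparse unit vectors together with the origin, as in~\cite{BDDW08}. For constant $\eps$ and $r\ge2$, this gives restricted isometries of order $r$ with $O(r\ln(ed/r))$ rows that cost $O(r^\eta\ln r)$ per non-zero, plus the additive term. For $r\le\sqrt d$, such matrices necessarily have columns with $\Omega(r)$ non-zeroes~\cite{NN13}.

Our second theorem processes the non-zeroes in batches.

\begin{theorem}\label{thm:batch}
For every $0<\gamma\le1$ there are $c=\Omega(\gamma^2/\ln(2/\gamma))$ and $C=C(\gamma)$ such that the following holds. For all $0<\eps\le1/2$ there is a JL transform $\Phi$ for which $\Phi x$ can be computed in time
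\[
C\,\|x\|_0\,(\eps^{-1}\ln n)^{1-c}+d^{\gamma}k^{C}.
\]
\end{theorem}

\paragraph{Lower Bound.}
A matrix that satisfies~\eqref{eq:jl} for $X=\{0,e_1,\dots,e_d\}$ preserves the squared distances in $X$ to within $1\pm3\eps$. By polarization it is $6\eps$-incoherent. We therefore state our lower bounds for arbitrary incoherent matrices.

\begin{theorem}\label{thm:lower}
Let $A\in\R^{m\times d}$ be $\mu$-incoherent with $0<\mu\le1/2$, let $a_j$ be its columns, and let $t\ge1$.
\begin{enumerate}
\item Suppose $A=BS$, where $B$ has $M\le\mu d$ columns $b_1,\dots,b_M$ and $S$ has at most $t$ non-zeroes per column. Then $\sum_i\|S_{i,j}b_i\|^2\ge1/(8\mu t)$ for some $j$.
\item Let $\mu\ge d^{-1/2}$, $0<\beta\le1$, and $m\le Q\ell$ with $16\le Q\le d^{1/8}$. Suppose $a_j=f_1(j)+\dots+f_t(j)+E(j)$ for all $j$, where each $f_\tau$ ignores at least $\beta\ell$ bits and each $E(j)$ has at most $t\ell$ non-zeroes. Then
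\[
t\ge\left(2^{10}\mu\lg Q\right)^{-\beta/3}.
\]
\end{enumerate}
\end{theorem}

The first part is a version of the Nelson-Nguyen barrier. If $B$ has columns of norm $O(1)$ and so does $S$, as happens when a Sparse JL transform is followed by any other, then $t=\Omega(1/\eps)$. Theorem~\ref{thm:factor} gets around this because each column of $\Phi$ is a sum of a few long vectors that almost cancel. The first part says that this cancellation is necessary.

The second part concerns the decomposition into tables and a sparse remainder that underlies Theorem~\ref{thm:factor}. With tables of size $d^{1-\beta}$ and $Q=\mu^{-O(1)}$, we achieve $t=\mu^{-O(\beta)}\ln(1/\mu)$. No other incoherent matrix gives an exponent $o(\beta)$. This is not a lower bound for general algorithms.

\section{Upper Bound}
We first state three lemmas and derive Theorems~\ref{thm:factor} and~\ref{thm:batch} from them. The lemmas are proved in Section~\ref{sec:upperlemmas}.

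The first lemma says how much incoherence is needed. Part (a) is the argument that Kane and Nelson~\cite{KN14} used for their code-based construction. Part (b) gains a factor $\ln K$ from hashing, an effect known from feature hashing~\cite{FKL18}.

\begin{lemma}\label{lem:norm}
There is a universal constant $0<c_0\le1$ such that the following holds. Let $p\ge3$, let $\Psi$ be as in~\eqref{eq:phi}, and suppose that either
\begin{enumerate}
\item[(a)] $\mu\le c_0\eps/p$, or
\item[(b)] $p^{16}\le K\le e^p$ and $\mu\le c_0\eps\ln(K)/p$.
\end{enumerate}
Then every unit vector $x$ satisfies $\Pr\left[\|\Psi x\|^2\notin1\pm\eps\right]\le4e^{-p}$.
\end{lemma}

The second lemma factors any set of rows of the Hadamard matrix.

\begin{lemma}\label{lem:factor}
Let $Q\ge16$ and $0<\beta\le1/2$, and let $\Omega$ be any list of $m\le Q\ell$ elements of $\F_2^\ell$. Then $H_\Omega=B_0S_0$, where $S_0$ is a $0/1$ matrix with $O(Q^{10}d^{1-\beta})$ rows and $O(Q^{24\beta}\lg Q)$ ones per column.
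\end{lemma}

Lemma~\ref{lem:factor} already gives our claim about the original Fast JL transform. There, $P$ has $O(k\ln^2n)=O(k^3)$ non-zeroes with high probability~\cite{AC09}. Let $\Omega$ list the non-zero columns of $P$, and apply the lemma with $Q=O(k^3)$ and $\beta=\eta/100$.

For keys as short as $\gamma\ell$ bits, we need more structure in $\Omega$. Write $4\Omega_0$ for the list of all sums $\omega_1+\omega_2+\omega_3+\omega_4$ over ordered quadruples from $\Omega_0$. The average of $\chi_\omega(j)$ over $4\Omega_0$ is the fourth power of its average over $\Omega_0$. Hence $4\Omega_0$ is $\mu$-biased if $\Omega_0$ is $\mu^{1/4}$-biased. The third lemma multiplies by these rows at a cost per non-zero that is polynomially below the square root of their number.

\begin{lemma}\label{lem:batch}
Let $0<\gamma\le1$, $g=\lceil2/\gamma\rceil$ and $\theta=1/(8g^2\ln(eg))$. Let $\Omega_0$ be any list of at least $\ell$ elements of $\F_2^\ell$, and let $N=|\Omega_0|^2$. Then the $N^2$ entries of $H_{4\Omega_0}x$ can be computed in time
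\[
O\left(\|x\|_0N^{1-\theta/2}+d^\gamma N^{O(1)}\right),
\]
where the hidden constants depend only on $\gamma$.
\end{lemma}

In both proofs below we set $p=300\ln n$. Then $p\ge200$, so $p^{16}\le e^{p/2}$. As $d\le n$, the choice
\begin{gather}\label{eq:K}
K=\lceil d^\beta p^{16}\rceil,\qquad \mu=\frac{c_0\beta}{300s}
\end{gather}
satisfies condition (b) of Lemma~\ref{lem:norm} for every $0<\beta\le1$.

Whenever Lemma~\ref{lem:norm} applies with this $p$, the matrix $\Phi=G\Psi$ is a JL transform. Indeed, for $k$ a large enough constant times $\eps^{-2}\ln n$, the matrix $G$ preserves the squared norm of a fixed vector to within $1\pm\eps$, except with probability $n^{-4}$. So a fixed unit vector $x$ has $\|\Phi x\|\in1\pm\eps$, except with probability $4e^{-p}+n^{-4}\le n^{-3}$. A union bound over the pairs in $X$ gives~\eqref{eq:jl}.

\paragraph{Proof of Theorem~\ref{thm:factor}.}
\begin{proof}
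We have $s\ge2$. We may assume $\eta\ge1/\lg s$, since the statement for $\eta=1/\lg s$ implies the statement for all smaller $\eta$. Let $\beta=\eta/100$ and take $K$ and $\mu$ from~\eqref{eq:K}. Let $\Omega$ be a $\mu$-biased list of the length $m$ in~\eqref{eq:bias}, and let the $a_j$ be the columns of $m^{-1/2}H_\Omega$. Then $\Phi$ is a JL transform.

We have $m\le Q\ell$ for $Q=5/\mu^2=O((s/\beta)^2)$. Lemma~\ref{lem:factor}, with $2\beta$ in place of $\beta$, gives $H_\Omega=B_0S_0$. Define
\[
Se_j=\sigma_j\,e_{h(j)}\otimes S_0e_j,\qquad B=m^{-1/2}\,G\,(I_K\otimes B_0).
\]
Then $\Phi=BS$. The number of non-zeroes in a column of $S$ is
\[
O(Q^{48\beta}\lg Q)=O\left((s/\beta)^{96\beta}\ln(s/\beta)\right)=O(s^\eta\ln s),
\]
because $\beta^{-\beta}=O(1)$ and $1/\beta\le100\lg s$. The number of rows of $S$ is
\[
M=O\left(KQ^{10}d^{1-2\beta}\right)\le d^{1-\beta}k^{O(1)},
\]
because $p$ and $s$ are $O(k)$. Computing $Sx$ and then multiplying by $B$ takes time $O(\|x\|_0s^\eta\ln s+kM)$.
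\end{proof}

\paragraph{Proof of Theorem~\ref{thm:batch}.}
\begin{proof}
Let $T=\eps^{-1}\ln n$, take $g$ and $\theta$ from Lemma~\ref{lem:batch}, and let $c=\theta/8$. Hidden constants may depend on $\gamma$.

\subsubsection*{Case $\ln d\le T^{c}$.}
This is the main case. Let $K=1$ and $\mu=c_0\eps/p=\Theta(1/T)$. By~\eqref{eq:bias} there is a $\mu^{1/4}$-biased list $\Omega_0$ of length $\lceil4\ell/\sqrt\mu\rceil$. Let the $a_j$ be the normalized columns of $H_{4\Omega_0}$. They are $\mu$-incoherent, so $\Phi$ is a JL transform by Lemma~\ref{lem:norm}(a). We have
\[
N=|\Omega_0|^2=O(\ell^2T)=O(T^{1+\theta/4}),\qquad\text{so}\qquad N^{1-\theta/2}=O(T^{1-\theta/4}).
\]
We multiply each non-zero $x_j$ by $\sigma_j$, apply Lemma~\ref{lem:batch}, rescale, and multiply by $G$ in time $O(kN^2)$. Since $T=O(k)$, the total time is $O(\|x\|_0T^{1-c})+d^\gamma k^{O(1)}$.

\subsubsection*{Case $\ln d>T^{c}$.}
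Now $s=T/\ln d<T^{1-c}$, and a sparse matrix with many rows is enough. Take $K$ and $\mu$ from~\eqref{eq:K} with $\beta=\gamma/2$, and let $t=\lceil g/\mu\rceil=O(s)$. We use the code of Kautz and Singleton~\cite{KS64}. Let $q$ be a prime between $\max\{t,d^{1/g}\}$ and twice that number. Give the coordinates $j$ distinct polynomials $\phi_j$ of degree less than $g$ over $\F_q$, and let
\[
a_j=t^{-1/2}\sum_{i=1}^te_{(i,\phi_j(i))}\in\R^{tq}.
\]
Two of the polynomials agree in fewer than $g$ points, so these unit vectors are $\mu$-incoherent and $\Phi$ is a JL transform. The matrix $\Psi$ has $t$ non-zeroes per column and $Ktq\le d^\gamma k^{O(1)}$ rows. Applying $\Psi$ and then $G$ directly takes the claimed time.
\end{proof}

\subsubsection*{Discussion of the Bounds.}
In Theorem~\ref{thm:factor}, the remainder must vanish in all but a $\mu^2$ fraction of the rows. This calls for $\Theta(\ln(1/\mu))$ blocks. Choosing which $\beta$ fraction of them to ignore takes about $\mu^{-O(\beta)}$ tables, and this is the factor $s^\eta$. The tables cost the same however many rows share them, which is why the $\mu^{-2}$ in~\eqref{eq:bias} only affects a constant in the exponent.

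In Theorem~\ref{thm:batch} the keys are short. With an affordable number of tables, the remainder is then only slightly sparser than the original matrix, and adding it entry by entry would cost almost $\mu^{-2}$ per non-zero. Fast matrix multiplication on its own lowers $\mu^{-2}$ to about $\mu^{-1}$, which merely matches Sparse JL. The two savings are not automatically compatible, since dense matrix multiplication gains nothing from scattered zeroes. The key step in Lemma~\ref{lem:batch} splits the remainder into a few parts whose \emph{supports} are determined by short keys. After we sort the non-zeroes of $x$ by these keys, only dense products of smaller dimension remain.

\section{Lower Bound}
Both parts of Theorem~\ref{thm:lower} rest on the fact that one direction cannot correlate with many incoherent vectors. Pigeonhole arguments of this kind go back to the sparsity lower bounds in~\cite{NN13}. We prove the following form in Section~\ref{sec:lowerlemma}.

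\begin{lemma}\label{lem:dictionary}
Let $v_1,\dots,v_N$ be $\mu$-incoherent and let $\mathcal D$ be a set of at most $\mu N$ unit vectors. Then some $v_j$ satisfies $\ip{v_j}{y}^2\le2\mu$ for all $y\in\mathcal D$.
\end{lemma}

\subsection{First part: cancellation is necessary}
\begin{proof}
Let $\mathcal D$ consist of the normalized non-zero columns of $B$, and let $a_j$ be the column given by Lemma~\ref{lem:dictionary}. By Cauchy-Schwarz,
\[
\frac12\le\|a_j\|^2=\sum_iS_{i,j}\ip{a_j}{b_i}\le\sqrt{2\mu}\sum_i\|S_{i,j}b_i\|\le\sqrt{2\mu t\sum_i\|S_{i,j}b_i\|^2}.
\]
Squaring gives the claim.
\end{proof}

\subsection{Second part: the number of tables}
The plan is to take signed sums of a few columns in which every table cancels. These sums are both sparse and incoherent, and Lemma~\ref{lem:dictionary} limits how far the two properties can coexist.

\begin{proof}
For any collection of the tables, some bit position is ignored by at least a $\beta$ fraction of them. Choosing such positions greedily, we obtain a set $R$ of at most $1+\ln(t)/\beta$ positions such that every table ignores some position in $R$. Let $W=2^{|R|}\le2t^{1/\beta}$. If $W\mu>1/2$, then $t^{3/\beta}\ge t^{1/\beta}\ge1/(4\mu)$ and we are done. So assume $W\mu\le1/2$.

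Partition $\F_2^\ell$ into $d/W$ subcubes by fixing the bits outside $R$. Let $\xi_j=\pm1$ be the parity sign of the bits of $j$ in $R$. For a subcube $U$, put
\[
y_U=\sum_{j\in U}\xi_ja_j=\sum_{j\in U}\xi_jE(j).
\]
The second equality holds because flipping a position of $R$ that $f_\tau$ ignores pairs up the terms of $\sum_{j\in U}\xi_jf_\tau(j)$ with opposite signs. Thus $y_U$ has at most $Wt\ell$ non-zeroes. Incoherence gives $\|y_U\|^2\ge W-W^2\mu\ge W/2$, and $|\ip{y_U}{y_{U'}}|\le W^2\mu$ for $U\ne U'$. So the $d/W$ unit vectors $v_U=y_U/\|y_U\|$ are $2W\mu$-incoherent.

Let $\nu=\lfloor\ell/(8\lg Q)\rfloor$. Since $Q\le d^{1/8}$, we have $\nu\ge1$ and $\nu\ge\ell/(16\lg Q)$. By adding zero rows we may assume $m\ge\nu$. For every set of $\nu$ coordinates of $\R^m$, take a $1/2$-net of size at most $5^\nu$ of the unit vectors supported on that set. Let $\mathcal D$ be the union of these nets. As $Q\ge16$ and $\mu\ge d^{-1/2}$,
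\[
|\mathcal D|\le\left(\frac{5em}{\nu}\right)^\nu\le(80eQ\lg Q)^\nu\le Q^{4\nu}\le\sqrt d\le2W\mu\cdot\frac dW .
\]
The $\nu$ largest coordinates of $v_U$ have squared norm at least $\nu/(Wt\ell)$. Hence every $v_U$ has $\ip{v_U}{y}^2\ge\nu/(4Wt\ell)$ for some $y\in\mathcal D$. Lemma~\ref{lem:dictionary} now gives $\nu/(4Wt\ell)\le4W\mu$. Therefore
\[
4t^{3/\beta}\ge W^2t\ge\frac{\nu}{16\mu\ell}\ge\frac1{256\mu\lg Q},
\]
which is the claimed bound.
\end{proof}

\section{Proofs of the Lemmas}

\subsection{Lemmas for the Upper Bound}\label{sec:upperlemmas}
We use the following consequence of the Hanson-Wright inequality~\cite{RV13}. There is a universal constant $C_0$ such that, for a real matrix $V$ with zero diagonal, a vector $\sigma$ of independent uniform signs and any $p\ge1$,
\begin{gather}\label{eq:hw}
\Pr\left[|\sigma^TV\sigma|>C_0\,p\,\|V\|_F\right]\le2e^{-p}.
\end{gather}

\begin{proof}[Proof of Lemma~\ref{lem:norm}]
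We have $\|\Psi x\|^2-1=\sigma^TV\sigma$, where $V_{i,j}=x_ix_j\ip{a_i}{a_j}$ if $i\ne j$ and $h(i)=h(j)$, and $V_{i,j}=0$ otherwise. For every $h$ we have $\|V\|_F\le\mu$. So (a) follows from~\eqref{eq:hw} if $c_0\le1/C_0$.

For (b), call $j$ \emph{heavy} if $x_j^2>p^{-4}$ and \emph{light} otherwise. There are fewer than $p^4$ heavy coordinates. Write $V=V'+V''$, where $V'$ holds the entries with two heavy indices.

Reveal $h$ on the heavy coordinates one at a time. Each one lands in the bucket of an earlier heavy coordinate with conditional probability at most $p^4/K$. For $r=\lceil2p/\ln K\rceil$, this happens $r$ or more times with probability at most $(p^8/K)^r\le K^{-r/2}\le e^{-p}$. Otherwise, each heavy coordinate shares its bucket with at most $r-1$ other heavy ones. Using $|x_ix_j|\le(x_i^2+x_j^2)/2$, we then have for all $\sigma$ that
\[
|\sigma^TV'\sigma|\le\mu(r-1)\le2\mu p/\ln K\le2c_0\eps .
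\]

Next, fix a bucket and let $Y$ be the sum of $p^4x_j^2$ over the light coordinates in it. This is a sum of independent variables in $[0,1]$ with $\E[Y]\le p^4/K\le1$. Hence $\E[e^Y]\le e^{(e-1)\E[Y]}\le e^2$ and $\Pr[Y\ge p^2]\le e^{2-p^2}$. Since $K\le e^p$ and $p\ge3$, all buckets have $Y<p^2$ except with probability $e^{-p}$. In that case
\[
\|V''\|_F^2\le2\mu^2\sum_ix_i^2\sum_{\substack{j\text{ light}\\h(j)=h(i)}}x_j^2\le\frac{2\mu^2}{p^2}.
\]
Also $\mu\le c_0\eps$, because $\ln K\le p$. By~\eqref{eq:hw}, we get $|\sigma^TV''\sigma|\le\sqrt2C_0c_0\eps$ except with probability $2e^{-p}$. The lemma follows with $c_0=1/(2+\sqrt2C_0)$.
\end{proof}

The other two lemmas both start from a decomposition of a single character. It uses the interpolation of Alman and Williams~\cite{AW17}. We apply it to blocks of bits, so that the number of variables does not grow with $d$, and we add a random shift, so that it works for every $j$.

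\begin{lemma}\label{lem:split}
Let $J$ be a set of bit positions, partitioned into $b$ possibly empty blocks. Let $1\le r\le b$ be an integer and let $\omega\in\F_2^\ell$ be zero outside $J$. There is a random decomposition $\chi_\omega=L+E$ into real functions of the bits in $J$ such that:
\begin{enumerate}
\item $L$ is a sum of functions that each depend on at most $r$ blocks;
\item $E$ takes at most $b+1$ distinct values;
\item $\Pr[E(j)\ne0]\le2\exp(-r^2/(2b))$ for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
At most $r+1$ integers $w$ satisfy $|w-b/2|\le r/2$. Let $\pi$ be a polynomial of degree at most $r$ with $\pi(w)=(-1)^w$ at each of them. Draw independent uniform bits $\rho_1,\dots,\rho_b$. Let $z_i(j)\in\{0,1\}$ be the sum modulo two of $\rho_i$ and the inner product of $\omega$ and $j$ on block $i$. Put $w(j)=z_1(j)+\dots+z_b(j)$, summed over the integers, and $\zeta=(-1)^{\rho_1+\dots+\rho_b}$. Then $\chi_\omega(j)=\zeta(-1)^{w(j)}$. Define
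\[
L(j)=\zeta\,\pi(w(j)),\qquad E(j)=\zeta\left((-1)^{w(j)}-\pi(w(j))\right).
\]
Expanding $\pi(z_1+\dots+z_b)$ into monomials gives the first property. The second holds because $w(j)\in\{0,\dots,b\}$. For fixed $j$, the $z_i(j)$ are independent uniform bits. Since $E(j)\ne0$ requires $|w(j)-b/2|>r/2$, Hoeffding's inequality gives the third.
\end{proof}

We will apply Lemma~\ref{lem:split} independently to each row, and count exceptional rows as follows. Suppose each of $m$ independent events has probability at most $q$, and let $z\ge6qm$ be a positive integer. Then
\begin{gather}\label{eq:tail}
\Pr[\text{at least $z$ of the events occur}]\le\binom mzq^z\le(eqm/z)^z\le2^{-z}.
\end{gather}

\begin{proof}[Proof of Lemma~\ref{lem:factor}]
Let
\[
g=\min\{\lfloor1/(2\beta)\rfloor,\lfloor\lg Q\rfloor\},\qquad u=\lceil3\lg(Q)/g\rceil,\qquad b=2gu .
\]
Then $6\lg Q\le b\le8\lg Q$. Split the $\ell$ bit positions as evenly as possible into $b$ blocks, and arrange the blocks in $g$ groups of $2u$. Apply Lemma~\ref{lem:split} with $r=b/2$ independently to every row. This writes column $j$ of $H_\Omega$ as a sum $L(j)+E(j)$ of two vectors in $\R^m$. Each entry of $E(j)$ is non-zero with probability at most $2e^{-b/8}\le2/Q$.

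\emph{The tables.} Every term of $L$ depends on at most $gu$ blocks. So in some group it depends on at most $u$ blocks, and ignores at least $u$. Create one table for each choice of a group and of $u$ blocks in that group to ignore. Assign each term to one table whose ignored blocks it does not depend on. This gives $L=\sum_\tau f_\tau$ with at most $g4^u\le4gQ^{6/g}$ tables. We have either $g\ge1/(4\beta)$ or $g\ge\lg(Q)/2$, so the number of tables is $O(Q^{24\beta}\lg Q)$.

Each table ignores at least $u(\ell/b-1)=\ell/(2g)-u\ge\beta\ell-u$ bits, so its key takes at most $2^ud^{1-\beta}$ values. For each table and each value of its key, give $S_0$ a row that indicates the coordinates $j$ with this key. Give $B_0$ the corresponding value of the table as a column. The number of these rows is at most $g8^ud^{1-\beta}\le8Q^{10}d^{1-\beta}$.

\emph{The remainder.} By~\eqref{eq:tail}, the vector $E(j)$ has $12\ell$ or more non-zeroes with probability at most $d^{-12}$. We fix an outcome in which this happens for no $j$. Let $\nu=\lceil\ell/(10\lg Q)\rceil$. Write each $E(j)$ as a sum of at most $\lceil12\ell/\nu\rceil=O(\lg Q)$ non-zero \emph{pieces}, with disjoint supports of size at most $\nu$.

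In each of the $m$ positions, $E$ takes at most $b+1\le9\lg Q$ values. So the number of distinct pieces over all $j$ is at most
\[
(b+1)^\nu\sum_{i\le\nu}\binom mi\le\left(9\lg Q\cdot\frac{eQ\ell}{\nu}\right)^\nu\le\left(245\,Q\lg^2Q\right)^\nu\le Q^{4\nu}\le Q^4d^{2/5},
\]
where we used $Q\ge16$. For each distinct piece, give $B_0$ that piece as a column, and give $S_0$ a row that indicates the coordinates $j$ that use it.

Now $B_0S_0e_j=L(j)+E(j)$ for all $j$. Column $j$ of $S_0$ has a one for each table and for each piece of $E(j)$. Since $d^{2/5}\le d^{1-\beta}$, both bounds in the lemma hold.
\end{proof}

For Lemma~\ref{lem:batch} we need the theorem of Lotti and Romani that a matrix product with a very long inner dimension can be computed in almost linear time.

\begin{lemma}[\cite{LR83}]\label{lem:lr}
For every $\alpha>0$ there is a positive integer $\kappa$ such that a real $a\times a^\kappa$ matrix and a real $a^\kappa\times a$ matrix can be multiplied with $O(a^{\kappa+1+\alpha})$ arithmetic operations.
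\end{lemma}

A sum of $\nu$ outer products of vectors in $\R^a$ is the product of an $a\times\nu$ and a $\nu\times a$ matrix. Cutting it into batches of $a^\kappa$ terms, we can compute it in time
\begin{gather}\label{eq:outer}
O\left(\nu a^{1+\alpha}+a^{\kappa+1+\alpha}\right).
\end{gather}
This use of matrix multiplication is familiar from multipoint evaluation~\cite{NZ04}. Alman and Yu~\cite{AY20} used rectangular matrix multiplication to speed up batches of updates to linear sketches.

\begin{proof}[Proof of Lemma~\ref{lem:batch}]
Let $v_j\in\R^{\sqrt N}$ be column $j$ of $H_{\Omega_0}$ and let $y_j=v_j\otimes v_j\in\R^N$. The entries of $y_j$ are the values $\chi_\omega(j)$, where $\omega$ runs over the list of the $N$ pairwise sums from $\Omega_0$. The entries of $H_{4\Omega_0}x$ are those of the matrix
\[
Y=\sum_jx_j\,y_jy_j^T .
\]

\emph{Decomposing $y_j$.} Let $r=\lfloor\ln(N)/(4g\ln(eg))\rfloor$, so that $(eg)^{gr}\le N^{1/4}$. If $r=0$, then $N$ is bounded in terms of $\gamma$ and we compute $Y$ directly. Otherwise, split the bit positions as evenly as possible into $g^2r$ blocks, and arrange these in $g$ groups of $gr$. Any $gr$ blocks contain at most $\ell/g+gr$ bits. So a key made of $gr$ blocks takes at most
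\[
\Lambda=N^{1/4}d^{1/g}
\]
values.

Write $\chi_\omega=\chi_{\omega,1}\cdots\chi_{\omega,g}$, where $\chi_{\omega,i}$ is the character obtained by zeroing $\omega$ outside group $i$. Apply Lemma~\ref{lem:split} with $b=gr$ independently to each $\chi_{\omega,i}$. We get $\chi_{\omega,i}=L_{\omega,i}+E_{\omega,i}$, with
\[
\Pr[E_{\omega,i}(j)\ne0]\le2e^{-r/(2g)}\le3N^{-\theta}.
\]
Telescoping the product gives
\[
\chi_\omega=\prod_{i=1}^gL_{\omega,i}+\sum_{i=1}^gE_{\omega,i}\prod_{i'<i}L_{\omega,i'}\prod_{i'>i}\chi_{\omega,i'} .
\]
In vector form, we write this as $y_j=L(j)+F_1(j)+\dots+F_g(j)$.

Each term of $L$ depends on at most $r$ blocks from each group. Hence $L=f_1+\dots+f_t$, where the key of each table consists of $r$ blocks from each group, and
\[
t=\binom{gr}{r}^g\le(eg)^{gr}\le N^{1/4}.
\]

The vector $F_i(j)$ depends on all of $j$. However, it is supported on the set
\[
Z_i(j)=\{\omega:E_{\omega,i}(j)\ne0\},
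\]
and \emph{this set depends only on the bits of $j$ in group $i$}. Let $z=\lceil18N^{1-\theta}\rceil+\ell+g$. By~\eqref{eq:tail}, the probability that some $Z_i(j)$ has $z$ or more elements is at most $gd\,2^{-z}\le1/2$. We fix an outcome in which none does. Since $\ell\le\sqrt N$, we have $z=O(N^{1-\theta})$.

We store the values of the tables and the sets $Z_i$. For every $j$ we also store its keys, the vector $v_j$, and the restriction of each $F_i(j)$ to $Z_i(j)$.

\emph{The algorithm.} Since $y_j-L(j)=\sum_iF_i(j)$, we have
\[
y_jy_j^T=L(j)y_j^T+y_jL(j)^T-L(j)L(j)^T+\sum_{i,i'}F_i(j)F_{i'}(j)^T .
\]
We multiply by $x_j$ and sum each kind of term separately, using~\eqref{eq:outer} with $\alpha=\theta/2$. Sorting the non-zeroes of $x$ into classes by one key, or by a pair of keys, takes $O(\|x\|_0+\Lambda^2)$ time by counting sort.

\begin{enumerate}
\item \emph{The terms $L(j)L(j)^T$.} For each pair of tables $(f_\tau,f_{\tau'})$, sort by the pair of keys. Within a class, the matrix $f_\tau(j)f_{\tau'}(j)^T$ is constant, so we only need the sum of the $x_j$. The cost per non-zero is $O(t^2)=O(N^{1/2})$.

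\item \emph{The terms $L(j)y_j^T$ and their transposes.} For each table $f_\tau$, sort by its key. Within a class, $f_\tau(j)$ is constant, so we only need the sum of the $x_jy_j$. Its entries are those of $\sum x_jv_jv_j^T$, a sum of outer products in dimension $\sqrt N$. The cost per non-zero is $O(tN^{(1+\alpha)/2})=O(N^{3/4+\theta/4})$.

\item \emph{The terms $F_i(j)F_{i'}(j)^T$.} For each pair $(i,i')$, sort by the bits in groups $i$ and $i'$. Within a class, both $Z_i(j)$ and $Z_{i'}(j)$ are constant. So the sum of the $x_jF_i(j)F_{i'}(j)^T$ is supported on one fixed submatrix. There it is a sum of outer products in dimension at most $\min\{z,N\}$. The cost per non-zero is $O(g^2zN^\alpha)=O(N^{1-\theta/2})$.
\end{enumerate}

As $\theta\le1/32$, the third cost is the largest. There are at most $(t^2+t+g^2)\Lambda^2$ classes in total. Each costs a further $N^{O(1)}$ operations, for the second term of~\eqref{eq:outer} and for adding its contribution to $Y$. Since $\Lambda^2\le N^{1/2}d^\gamma$, the total time is $O(\|x\|_0N^{1-\theta/2}+d^\gamma N^{O(1)})$.
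\end{proof}

\end{document}
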